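# A short proof of the plasmon resonance theorem for an elastic ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Li and Liu classified the Lamé parameters for which a small, slightly lossy elastic ball resonates. We give a short proof that uses no layer potentials and no Neumann–Poincaré spectrum. It works for ω² ≲ δ rather than ω ≲ δ, where ω is the frequency and δ the loss. It yields an exact dichotomy: the dissipated energy is either of order 1/δ or O(δ). It also shows that one of the four families in the original statement is spurious. We then give a short proof of the accompanying cloaking theorem.

## 1. The result

### Setting

By scaling, let $D\subset\mathbb R^3$ be the unit ball. Write $S=\partial D$, $r=|x|$ and $e(u)=\frac12(\nabla u+\nabla u^T)$.

The background moduli satisfy $\mu_0>0$ and $3\lambda_0+2\mu_0>0$. The moduli $\lambda,\mu$ of the ball are arbitrary real numbers; in the notation of [1], $\lambda=\epsilon_1\lambda_0$ and $\mu=\epsilon_2\mu_0$. Put
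$$\mathbf C\eta=\lambda(\operatorname{tr}\eta)I+2\mu\eta,\qquad Lu=\mu\Delta u+(\lambda+\mu)\nabla\operatorname{div}u,$$
and let $t(u)=(\mathbf Ce(u))x$ be the traction on $S$. We write $\mathbf C_0,L_0,t_0$ for the background versions.

Let $\mathbf A_\delta$ equal $\mathbf C+i\delta\mathbf C_0$ in $D$ and $\mathbf C_0$ outside. Fix $f\in H^{-1}(\mathbb R^3)^3$ with compact support in $\mathbb R^3\setminus\overline D$. (The appendix treats sources that reach $S$.) The problem is
$$\operatorname{div}(\mathbf A_\delta e(u))+\omega^2u=f,\qquad u\in H^1_{\rm loc}(\mathbb R^3)^3,\tag{1}$$
with the Kupradze radiation condition. For $\omega=0$ we require instead that $u$ lie in
$$H=\{u\in L^6(\mathbb R^3)^3:\nabla u\in L^2\},\qquad \|u\|_H=\|\nabla u\|_{L^2}.$$
The dissipated energy is $E=\delta\|u\|_D^2$, where $\|\cdot\|_D$ is the seminorm of
$$(u,\phi)_D=\int_D\mathbf C_0e(u):\overline{e(\phi)}.$$
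Constants $c,C>0$, including those implicit in $\asymp$, do not depend on $\delta$, $\omega$ or mode indices.

Let $Y$ run through a real orthonormal basis of spherical harmonics. If $Y$ has degree $l$, put $p=r^lY$ and $p^*=r^{-l-1}Y$. A *mode* $\kappa$ of index $n\ge1$ is one of the following fields on $S$, normalized in $L^2(S)^3$:

- type 1: $x\times\nabla p=x\times\nabla_SY$, with $n=l$;
- type 2: $\nabla p=\nabla_SY+lYx$, with $n=l$;
- type 3: $\nabla p^*=\nabla_SY-(l+1)Yx$, with $n=l+1$.

These are the classical orthonormal vector spherical harmonics. Their Cartesian components are spherical harmonics of degree $n$, $n-1$ and $n$, respectively. Exactly $3(2j+1)$ modes have components of degree $j$, so the modes span all polynomial vector fields on $S$.

Let $V_\kappa$ be the decaying solution of $L_0V=0$ in $r>1$ with $V=\kappa$ on $S$, and put $f_\kappa=\langle f,V_\kappa\rangle$. For a mode of type $j$ and index $n$, put $d_\kappa=d_{j,n}$, where
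$$\begin{aligned}
d_{1,n}&=(n-1)\mu+(n+2)\mu_0,\\
d_{2,n}&=2(n-1)\mu+\mu_0\frac{(2n^2+1)\lambda_0+2(n^2+n+1)\mu_0}{(n+1)\lambda_0+(3n+2)\mu_0},\\
d_{3,n}&=\mu\big[(2n^2+1)\lambda+2(n^2-n+1)\mu\big]+2(n+1)\mu_0\big[(n-1)\lambda+(3n-2)\mu\big].
\end{aligned}$$
A type 3 mode is *exceptional* if $n=1$ or $\lambda=\mu=0$. For such modes, set instead $d_{3,n}=3\lambda+2\mu+2(n+1)\mu_0$.

**Theorem 1.** *There is $h>0$ such that, for all small $\delta>0$ and all $\omega\ge0$ with $\omega^2\le h\delta$, problem (1) has a unique solution, and the following hold.*

*(i) If some mode has $d_\kappa=0$ and $f_\kappa\ne0$, then $E\asymp\delta^{-1}$.*

*(ii) Otherwise, $E\le C\delta$.*

### Previous results

The static case $\epsilon_1=\epsilon_2$ was treated in [2, 3]. For independent moduli, the main theorem of Li, Li and Liu [1, Theorem 3.2] assumes $\omega\le h_0\delta$. It asserts that $E\asymp\delta^{-1}$ on four families of parameters and that $E\le C$ off them.

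Three of these families are $\epsilon_2=c_1^n$, $\epsilon_2=c_{2,2}^n$ and $\epsilon_1=c_3^n$. They are the equations $d_{1,n}=0$, $d_{2,n}=0$ and $d_{3,n}=0$, each solved for one parameter. Theorem 1 therefore contains their theorem, subject to three corrections without which that theorem is false.

1. **The source must excite the mode**, as $f=0$ shows. The proof in [1] also assumes that a source coefficient is nonzero. By Green's identity, the static value of that coefficient is $f_\kappa$ up to normalization.

2. **The fourth family is spurious.** It is $\epsilon_2=c_{2,1}^n$, that is, $(n+1)\lambda+(3n+2)\mu=0$. The values $\lambda_0=\mu_0=1$, $\lambda=-8$, $\mu=3$ satisfy this with $n=2$. Here all $d_{1,n}$ and $d_{2,n}$ are positive, $d_{3,1}=-14$, and $d_{3,n}=-28n^2-12n-2$ for $n\ge2$. So $E=O(\delta)$ for every source. On this family the interior single layer potential used in [1] has a kernel, so its density can blow up while the field does not.

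3. **The cavity $\lambda=\mu=0$ must be excluded.** It satisfies $\epsilon_1=c_3^n$ for $n\ge2$, but every $d_\kappa$ is positive.

The principal conclusion of [1] stands: breaking either convexity condition alone can produce resonance. For the first, take $\mu=-4\mu_0$ and $\lambda$ large. For the second, take $\mu>0$ and $3\lambda+2\mu=-4\mu_0$.

I know of no other proof of this classification. The later papers [5, 6, 7] also use layer potentials, for general shapes with proportional moduli or for frequencies beyond the quasi-static regime.

### What is new

The proof in [1], modelled on [4], imports the Neumann–Poincaré spectrum from [3]. It inverts a system of boundary integral equations, estimates its δ-dependent eigenvalues, and converts density estimates into energy estimates.

Here we never compute the lossy solution. The only explicit calculation is at $\delta=\omega=0$, and each half of the dichotomy follows from one test function. The proof also gives the wider frequency range and the stronger bound in (ii). It covers accumulation points such as $\epsilon_2=-1$, where the uniform bound on the inverse used in [1] fails.

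Several ingredients have earlier sources. The explicit solutions go back to Kelvin [8]. Testing against a lossless plasmon comes from [9, 2], and comparison with a lossless solution is in the spirit of [10]. Volume integral equations for elastic resonances appear in [11]. The Neumann series in the frequency follows [4, 1].

## 2. Proof of Theorem 1

### Step 1. One lossless field for each mode

Define the Hermitian form $B(u,\phi)=\int_{\mathbb R^3}\mathbf A_0e(u):\overline{e(\phi)}$ on $H$, where $\mathbf A_0$ is $\mathbf A_\delta$ at $\delta=0$.

**Lemma.** *For each mode there is a real field $\Psi_\kappa\in H$, equal to a multiple $a_\kappa V_\kappa$ outside $D$, such that*
$$B(\Psi_\kappa,\phi)=d_\kappa\int_S\kappa\cdot\bar\phi\qquad(\phi\in H).\tag{2}$$
*If $d_\kappa=0$, then $a_\kappa\neq0$. Moreover,*
$$\sum_{d_\kappa\ne0}|f_\kappa/d_\kappa|\,\|\Psi_\kappa\|_H<\infty.\tag{3}$$

*Proof.* We treat the interior and exterior together. For the moment, let $p$ be any harmonic function on $\mathbb R^3\setminus\{0\}$ that is homogeneous of degree $k\in\mathbb Z$. We use Euler's identity and the formula
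$$t(u)=\lambda(\operatorname{div}u)x+\mu\big[(x\cdot\nabla)u-u+\nabla(x\cdot u)\big].$$

The fields $x\times\nabla p$ and $\nabla p$ are harmonic and divergence free. Hence they solve $Lu=0$, and
$$t(x\times\nabla p)=(k-1)\mu\,x\times\nabla p,\qquad t(\nabla p)=2(k-1)\mu\nabla p.\tag{4}$$

For a third solution, put
$$W=W[p]=r^2\nabla p-(2k+1)px,\qquad Z=\tfrac12(r^2-1)\nabla p.$$
Direct differentiation gives
$$\begin{aligned}
\Delta W&=0,&\operatorname{div}W&=-(k+1)(2k+3)p,&x\cdot W&=-(k+1)r^2p,\\
\Delta Z&=(2k+1)\nabla p,&\operatorname{div}Z&=kp,&x\cdot Z&=\tfrac k2(r^2-1)p.
\end{aligned}$$
Set $\alpha_k=k\lambda+(3k+1)\mu$ and $\gamma_k=(k+1)(2k+3)(\lambda+\mu)$. Since $\nabla p=W+(2k+1)px$ on $S$, we get
$$\begin{aligned}
LW&=-\gamma_k\nabla p,&\qquad t(W)&=-\mu W-\gamma_kpx,\\
LZ&=\alpha_k\nabla p,& t(Z)&=\mu W+\alpha_kpx.
\end{aligned}$$
Thus $N[p]=\alpha_kW+\gamma_kZ$ solves $LN=0$. On $S$ it has value $\alpha_kW$ and traction $\mu\beta_kW$, where
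$$\beta_k=\gamma_k-\alpha_k=(2k^2+4k+3)\lambda+2(k^2+k+1)\mu.$$

Now return to $p=r^lY$ and $p^*=r^{-l-1}Y$. On $S$ we have $W[p]=\nabla p^*$ and $W[p^*]=\nabla p$. Up to the normalizing factor of $\kappa$, the table below gives a polynomial solution of $LU=0$ and the exterior solution $V=V_\kappa$, with
$$U=a\kappa,\qquad t(U)=b\kappa,\qquad V=\kappa,\qquad t_0(V)=-s\kappa\qquad\text{on }S.$$
A superscript $0$ refers to the background moduli. Note that $\alpha^0_{-n-1}<0$.

| type | $U$ | $a$ | $b$ | $V$ | $s$ |
|---|---|---|---|---|---|
| 1 | $x\times\nabla p$ | $1$ | $(n-1)\mu$ | $x\times\nabla p^*$ | $(n+2)\mu_0$ |
| 2 | $\nabla p$ | $1$ | $2(n-1)\mu$ | $N^0[p^*]/\alpha^0_{-n-1}$ | $-\mu_0\beta^0_{-n-1}/\alpha^0_{-n-1}$ |
| 3 | $N[p]$ | $\alpha_{n-1}$ | $\mu\beta_{n-1}$ | $\nabla p^*$ | $2(n+1)\mu_0$ |
| exceptional | $W[p]$ | $1$ | $3\lambda+2\mu$ | $\nabla p^*$ | $2(n+1)\mu_0$ |

The last row holds because either $W[p]$ is a constant multiple of $x$ or $\mathbf C=0$.

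Let $\Psi_\kappa$ be $U$ inside $D$ and $aV$ outside. In every row $b+as=d_\kappa$, so integration by parts gives (2).

Suppose $d_\kappa=a=0$. Then we are in row 3, with $k=n-1\ge1$ and $\alpha_k=\mu\gamma_k=0$. So $\mu=0$ or $\lambda+\mu=0$. In either case $\alpha_k=0$ forces $\lambda=\mu=0$, which row 3 excludes.

For (3), crude bounds suffice. Each $U$ or $V$ is a sum of at most three terms $r^j\kappa'(x/r)$ with coefficients polynomially bounded in $n$. Here $\kappa'$ is a mode of index $n+O(1)$, and $j=n+O(1)$ for $U$, while $j=-n+O(1)$ for $V$. Since $\|\nabla_S\kappa'\|_{L^2}=O(n)$, the norms $\|\Psi_\kappa\|_H$ grow at most polynomially. Since $f$ is supported away from $\overline D$, the numbers $f_\kappa$ decay exponentially. Finally, $d_{j,n}$ is a rational function of $n$ for $n\ge2$, so its nonzero values have polynomially bounded reciprocals. There are $O(n)$ modes of index $n$, and (3) follows. ∎

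### Step 2. The static problem

For $\omega=0$, problem (1) asks for $v\in H$ with
$$B(v,\phi)+i\delta(v,\phi)_D=-\langle f,\bar\phi\rangle\qquad(\phi\in H).\tag{5}$$
Choose $K>0$ with $\mathbf C+K\mathbf C_0\ge\mathbf C_0$. By Korn's inequality on $\mathbb R^3$,
$$c\|\phi\|_H^2\le B(\phi,\phi)+K\|\phi\|_D^2\le(1+K/\delta)\,\big|B(\phi,\phi)+i\delta\|\phi\|_D^2\big|.$$
By Lax–Milgram, (5) has a unique solution for every $f\in H'$, and
$$\|v\|_H\le C\delta^{-1}\|f\|_{H'}.\tag{6}$$

**Case (i).** Take $\phi=\Psi_\kappa$ in (5), where $d_\kappa=0$ and $f_\kappa\ne0$. By (2),
$$i\delta(v,\Psi_\kappa)_D=-a_\kappa f_\kappa\neq0.$$
Cauchy–Schwarz and (6) give $\|v\|_D\asymp\delta^{-1}$.

**Case (ii).** We first solve the lossless problem. The form $B$ is coercive on the fields in $H$ that vanish in $D$. Let $w$ be the field in this subspace with $B(w,\phi)=-\langle f,\bar\phi\rangle$ for all $\phi$ in it. By (3),
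$$z=w-\sum_{d_\kappa\ne0}\frac{f_\kappa}{d_\kappa}\Psi_\kappa$$
belongs to $H$. Since $f_\kappa=0$ whenever $d_\kappa=0$, (2) gives
$$B(z,\phi)+\langle f,\bar\phi\rangle=B(w,\phi)+\langle f,\bar\phi\rangle-\sum_\kappa f_\kappa\int_S\kappa\cdot\bar\phi.$$

This expression vanishes when $\phi|_S=0$, so it is a continuous functional of $\phi|_S\in H^{1/2}(S)^3$. It also vanishes when $\phi=V_\kappa$ outside $D$, because $L_0V_\kappa=0$ and $w|_S=0$ imply $B(w,\phi)=0$. The modes span a dense subspace of $H^{1/2}(S)^3$, so it vanishes identically.

Subtracting from (5) and taking $\phi=v-z$ gives
$$B(v-z,v-z)+i\delta(v,v-z)_D=0.$$
The first term is real, so $\operatorname{Re}(v,v-z)_D=0$. Hence $\|v\|_D\le\|z\|_D$, and $z$ does not depend on $\delta$.

### Step 3. Nonzero frequency

Let $X\subset H^{-1}(\mathbb R^3)^3$ consist of the elements supported in a fixed closed ball containing $D$ and $\operatorname{supp}f$. For $g\in X$, the unique radiating solution of $(L_0+\omega^2)u=g$ is $\Gamma_\omega*g$, where $\Gamma_\omega$ is the Kupradze matrix [12]:
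$$\Gamma_\omega=-\frac{e^{i\omega r/c_T}}{4\pi\mu_0r}I-\frac1{4\pi\omega^2}\nabla\nabla\frac{e^{i\omega r/c_T}-e^{i\omega r/c_L}}r,\qquad c_T^2=\mu_0,\quad c_L^2=\lambda_0+2\mu_0.$$
Its limit $\Gamma_0$ is the Kelvin matrix, and convolution with $\Gamma_0$ is bounded from $X$ to $H$.

Expand the exponentials. The coefficient of $\omega^j$ in $\Gamma_\omega$ is homogeneous of degree $j-1$, and for $j=1$ it is a constant matrix. So on bounded sets, for $\omega\le1$,
$$|\nabla(\Gamma_\omega-\Gamma_0)|\le C\omega^2,\qquad|\nabla^2(\Gamma_\omega-\Gamma_0)|\le C\omega^2/r.$$
Write $g=g_1+\operatorname{div}g_2$, with $g_1,g_2$ supported in a fixed ball and of $L^2$ norm at most $C\|g\|_X$. Young's inequality gives
$$\|(\Gamma_\omega-\Gamma_0)*g\|_D\le C\omega^2\|g\|_X.\tag{7}$$

The solutions of (1) are exactly the fields $u=\Gamma_\omega*g$ with $g\in X$ and
$$T_\omega g:=g+\operatorname{div}\big((\mathbf A_\delta-\mathbf C_0)e(\Gamma_\omega*g)\big)=f.$$
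The tensor $\mathbf A_\delta-\mathbf C_0$ vanishes outside $D$, so (7) gives $\|T_\omega-T_0\|\le C\omega^2$.

By Step 2, $T_0$ is invertible on $X$, with $T_0^{-1}f=f-\operatorname{div}((\mathbf A_\delta-\mathbf C_0)e(v))$. By (6), for every $f\in X$,
$$\|T_0^{-1}f\|_X\le C(\|f\|_X+\|v\|_D)\le C\delta^{-1}\|f\|_X.$$
If $\omega^2\le h\delta$ with $h$ small, the Neumann series shows that $T_\omega$ is invertible and that
$$\|T_\omega^{-1}f-T_0^{-1}f\|_X\le C\omega^2\delta^{-1}\|T_0^{-1}f\|_X.$$
Together with (7), this gives the quasi-static approximation
$$\|u-v\|_D\le C\frac{\omega^2}{\delta}\big(\|f\|_X+\|v\|_D\big).$$
Choose $h$ with $Ch\le\frac12$. By Step 2, $\|u\|_D\asymp\delta^{-1}$ in case (i) and $\|u\|_D\le C$ in case (ii). Since $E=\delta\|u\|_D^2$, Theorem 1 follows. ∎

## 3. The cloaking theorem

The second theorem of [1], Theorem 4.1, needs only the first formula in (4).

Let $\omega=0$ and $0<\delta\le\rho<1$. Define $n_0\ge2$ by $\rho^{n_0}<\delta\le\rho^{n_0-1}$, and put
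$$q_n=\frac{n+2}{n-1},\qquad q=q_{n_0},\qquad\sigma=-q+i\delta.$$
The moduli are $(\epsilon_3\lambda_0,q^2\mu_0)$ in the core $r<\rho$ and $((\epsilon_1+i\delta)\lambda_0,\sigma\mu_0)$ in the shell $\rho<r<1$. Here $\epsilon_1,\epsilon_3\in\mathbb R$ are arbitrary. The dissipated energy is now $E=\delta\int_{\rho<r<1}\mathbf C_0e(u):\overline{e(u)}$.

As in [1], assume that near $\overline D$ the incident field is
$$F=\Gamma_0*f=\text{const}+\sum_{n\ge1}r^nF_n(x/r),$$
where $F_n$ is a combination of type 1 modes of index $n$. Write $\|F_n\|$ for its $L^2(S)$ norm. Let $R=1/\limsup\|F_n\|^{1/n}$ be the radius of convergence, and let $r_*=\rho^{-1/2}$.

**Theorem 2.** *The field $u-F$ is bounded on $r\ge1/\rho$, uniformly in $\delta$, and*
$$E\asymp\sum_{n\ge2}\frac{\delta\,n\|F_n\|^2}{\theta_n},\qquad\theta_n=(q_n-q)^2+\delta^2+\rho^{2n}.\tag{8}$$
*If $R<r_*$, then $\limsup_{\delta\to0}E=\infty$, so cloaking by anomalous localized resonance occurs. If $f$ vanishes in $r<r_*$, then $E$ is bounded.*

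The condition $R<r_*$ is the one used in the proof in [1]. There it is inferred from $\operatorname{supp}f\subset\{r<r_*\}$, but that support condition is not enough. If $f=L_0\phi$ with $\phi$ smooth and supported in $1<r<r_*$, then $u=F=\phi$ and $E=0$.

*Proof.* The solution is unique outside the core. Indeed, the imaginary part of the energy identity shows that a difference of two solutions has zero strain in the shell. It then has zero traction on $S$, hence zero strain outside $D$. So it is a decaying rigid motion on $r>\rho$, and vanishes there.

If $f$ vanishes in $r<r_1$, the expansion of $F$ persists there by analyticity. The trace of $F$ on $r=r_1$ lies in $H^{1/2}$, so
$$\sum n\,r_1^{2n}\|F_n\|^2<\infty.\tag{9}$$
In particular, (9) holds for some $r_1>1$.

The constant and the term $n=1$ are rigid motions and are not scattered. For $n\ge2$, take the field $y(r)F_n$, where $y$ equals
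$$Ar^n,\qquad Pr^n+Qr^{-n-1},\qquad r^n+Gr^{-n-1}$$
in the core, in the shell and just outside $D$, respectively. By (4), the transmission conditions are
$$\begin{aligned}
A&=P+Q\rho^{-2n-1},&\qquad q^2A&=\sigma(P-q_nQ\rho^{-2n-1}),\\
1+G&=P+Q,& 1-q_nG&=\sigma(P-q_nQ).
\end{aligned}$$
With $\tau=q_n-q$, they give
$$P=\frac{(1+q_n)(-q\tau+i\delta q_n)}{J},\qquad Q=\frac{(1+q_n)(\sigma-q^2)\rho^{2n+1}}{J},$$
where
$$J=(\tau+i\delta)(-q\tau+i\delta q_n)+q_n(1-\sigma)(\sigma-q^2)\rho^{2n+1}.$$
There is no cancellation in $J$, because
$$-\operatorname{Re}J=q\tau^2+q_n\delta^2+q_n\big(q(1+q)^2-\delta^2\big)\rho^{2n+1}.$$
Since $1<q,q_n\le4$, it follows that
$$|J|\asymp\theta_n,\qquad|P|^2\asymp(\tau^2+\delta^2)/\theta_n^2,\qquad|Q|\asymp\rho^{2n}/\theta_n.$$

By (9), the resulting series converge for each $\delta$ and define a solution. Also $|G|\le C\rho^{-n}$ and $\sup_S|F_n|\le C\sqrt n\|F_n\|$. Hence $|u-F|\le C\sum\sqrt n\|F_n\|<\infty$ on $r\ge1/\rho$.

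Integration by parts shows that the terms are orthogonal in the shell energy. The $n$th term contributes $\delta\mu_0\|F_n\|^2$ times
$$\big[r^2(y'-y/r)\bar y\big]_\rho^1=(1-\rho^{2n+1})\big((n-1)|P|^2+(n+2)\rho^{-2n-1}|Q|^2\big)\asymp\frac n{\theta_n}.$$
This proves (8). Since $\theta_{n_0}\le2\delta^2$ and $\theta_n\ge2\delta\rho^n$,
$$c\,n_0\,r_*^{2n_0}\|F_{n_0}\|^2\le E\le C\sum_n n\,r_*^{2n}\|F_n\|^2.$$
As $\delta\to0$, the index $n_0$ takes every large integer value, so the left side is unbounded if $R<r_*$. If $f$ vanishes in $r<r_*$, the right side is finite by (9). ∎

## Appendix. Sources that reach the sphere

This extension is not used above. Suppose only that $f\in H^{-1}$ has compact support and vanishes in $D$. Define $f_\kappa$ using any $H^1$ extension of $V_\kappa$ into $D$. Theorem 1 still holds under either of the following conditions.

**(a)** The source $f$ is square integrable near $S$.

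**(b)** None of the following three numbers vanishes:
$$m_1=\mu+\mu_0,\qquad m_2=\mu+\mu_0\frac{\lambda_0+\mu_0}{\lambda_0+3\mu_0},\qquad m_3=\mu(\lambda+\mu)+\mu_0(\lambda+3\mu).$$

*Proof.* Only the convergence of the series for $z$ needs a new argument. In row 3 of the table, divide $\Psi_\kappa$ and $d_\kappa$ by $n$. Then, on each side of $S$,
$$\Psi_\kappa=O(1)\,r^j\kappa+O(n)\,(r^2-1)r^{j'}\kappa',$$
with $j,j'=n+O(1)$ inside and $-n+O(1)$ outside. The second term occurs only for types 2 and 3, and $\kappa'$ is then the mode of the other of these types built from the same $Y$. Each term has squared $H$-norm $O(n)$, and radial multiples of different modes are orthogonal in $H$. So the series converges if $\sum_{d_\kappa\neq0} n|f_\kappa/d_\kappa|^2<\infty$.

The $f_\kappa$ are the coefficients of the functional $\phi|_S\mapsto B(w,\phi)+\langle f,\bar\phi\rangle$. This functional lies in $H^{-1/2}(S)^3$, so $\sum|f_\kappa|^2/n<\infty$. Under (a) it equals $-t_0(w)$, which lies in $H^{1/2}(S)^3$ by $H^2$ boundary regularity. Then $\sum n|f_\kappa|^2<\infty$.

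Apart from exceptional modes, the rescaled denominators are
$$\begin{aligned}
d_{1,n}&=m_1(n-1)+3\mu_0,\\
d_{2,n}&=2m_2(n-1)+\frac{4\mu_0^2(\lambda_0+2\mu_0)}{(\lambda_0+3\mu_0)^2}+o(1),\\
d_{3,n}/n&=2m_3n+2\mu(\mu_0-\mu)+(\lambda+2\mu)(\mu-2\mu_0)/n.
\end{aligned}$$
Under (b) they have size $\asymp n$ for large $n$, which suffices.

Under (a) it suffices that their nonzero values stay away from zero. This is clear unless $m_3=\mu(\mu_0-\mu)=0$. In that case either $\lambda=\mu=0$ and the exceptional formula applies, or $\mu=\mu_0=-\lambda/2$ and $d_{3,n}$ vanishes identically. ∎

Some such condition is necessary. Take $\mu=-\mu_0$, $\omega=0$ and $f=\sum_n n^{-1/4}\kappa_n\,dS$, with one type 1 mode $\kappa_n$ of each index. Then
$$v=-\sum_n\frac{n^{-1/4}\,\Psi_{\kappa_n}}{\mu_0(3+i\delta(n-1))},\qquad E\asymp\delta\sum_{n\ge2}\frac{n^{1/2}}{1+\delta^2n^2}\asymp\delta^{-1/2}.$$
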